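\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal self-equilibrated obstacles]{Optimal self-equilibrated obstacles in a planar viscous flow: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

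\begin{abstract}
A rigid obstacle is carried along by a steady planar Stokes or Navier-Stokes flow. Francfort, Giacomini and Weady showed that its translational and angular velocities can be optimized among compact connected shapes whose area is bounded below. We give a short proof which treats both fluids at once. It rests on the Poincar\'e inequality on a circle and uses neither capacity nor \v Sver\'ak's stability theorem. It also covers Navier-Stokes flows around obstacles of zero area, a case which those authors left open.

\medskip
\noindent{\it Mathematics subject classification 2020}: 49Q10, 49J45, 74F10, 76D05, 76D07.

\noindent{\it Keywords}: Stokes, Navier-Stokes, self-equilibration, shape optimization, stream function.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the shapes that make a freely suspended obstacle travel or spin as slowly, or as fast, as possible. A bounded Lipschitz open set $D\subset\R^2$ is filled with an incompressible fluid of density $\rho$ and viscosity $\mu$. The fluid is driven on $\p D$ by a divergence-free field $\psi\in H^1(D;\R^2)$, and it carries a neutrally buoyant rigid obstacle $E\subset D$ with unknown velocity $\omega x^\perp+b$. In the quasi-static model of \cite{FGW}, written in the frame that translates with velocity $b$ and with the reference point at the origin, the fluid velocity $u$ and the pressure $p$ satisfy
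\begin{equation}\label{eq.fluid}
\begin{cases}
\dive\kappa=0,\quad \dive u=0&\text{in }D\setminus E,\\
u=\psi-b&\text{on }\p D,\\
u=\omega x^\perp&\text{on }E,
\end{cases}
\qquad \kappa:=2\mu e(u)-p\,{\bf id}-\rho\,u\otimes u.
\end{equation}
The obstacle is {\it self-equilibrated} when forces and torques balance. Since $E$ may be very rough, this condition is expressed on the outer boundary, with normal $\nu$:
\begin{equation}\label{eq.balance}
\langle\kappa\nu,R\rangle_{\p D}=0\qquad\text{for every rigid motion }R.
\end{equation}
The Stokes mobility problem is the case $\rho=0$, the velocity in the frame of the box being $u+b$. We therefore study a single problem, with parameter $\lambda:=\rho/\mu\ge0$.

\medskip

For smooth obstacles, the mobility problem was solved by Galdi \cite{Galdi}. Francfort, Giacomini and Weady \cite{FGW} solved \eqref{eq.fluid}, \eqref{eq.balance} for rough compact obstacles and small $\lambda\|\psi\|_{H^1}$. Their main result is that every lower (upper) semicontinuous function of $(\omega,b)$ attains its minimum (maximum) among the connected obstacles of area at least $m$ that lie in a fixed compact part of $D$. This is \cite[Theorem 3.2]{FGW} for Stokes flows and \cite[Theorem 4.5]{FGW} for Navier-Stokes flows.

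The difficulty is the continuity of $(\omega,b)$ under Hausdorff convergence of $E$. In \cite{FGW} it is derived from a theorem of \v Sver\'ak \cite{Sverak}, whose proof belongs to potential theory. The Stokes case also calls for quasi-continuous representatives, Bogovski\u{\i} correctors, pressure estimates and a blow-up argument. The Navier-Stokes case is treated separately, through a Korn inequality which is uniform over obstacles of area at least $m$.

We replace these ingredients with one inequality (Lemma \ref{lem.poincare}), which holds because a continuum meets every small circle centered on it. In Section \ref{sec.setting} that inequality bounds $(\omega,b)$ in terms of the strain, uniformly in $E$, and the flow is then obtained by a projection and a contraction. In Section \ref{sec.opt} the same inequality shows that the rigidity constraint survives Hausdorff limits (Proposition \ref{prop.closure}). The point is to apply it {\it before} passing to the limit, when the fields are rigid on a whole neighborhood of the obstacle. Only an integral estimate is carried over to the limit, so no Sobolev field has to be evaluated on a rough set.

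The main result follows in Theorem \ref{thm.shape}. Our constants depend on the diameter of $E$ and not on its area, so the theorem includes the Navier-Stokes problem for obstacles that merely contain a segment, which was left open in \cite[Remark 4.6]{FGW}. Section \ref{sec.back} contains the routine check that our weak formulation is the problem studied in \cite{FGW}.

\medskip

Several ideas are borrowed. The weak formulation, the use of a contraction, the passage to the limit in the equation and the final compactness argument follow \cite{FGW}. Building the unknown rigid motion into the energy space is classical \cite{Weinberger,Serre}. The use of stream functions near a rough set is due to \v Sver\'ak, who combined it with Hedberg's spectral synthesis theorem; see the account in \cite[Section 2.4]{DW}. The observation about circles is the standard reason why planar continua are thick in the sense of capacity. Finally, controlling a cut-off through Poincar\'e or Hardy inequalities is an old device; see \cite[Chapter 9]{AH} and \cite{KM}.

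\medskip

As for notation, $x^\perp:=(-x_2,x_1)$, $\nabla^\perp:=(-\p_2,\p_1)$, and $e(u)$ is the symmetric part of $\nabla u$. A rigid motion $R(x)=\omega x^\perp+b$ is identified with the pair $(\omega,b)$. We write $\|\cdot\|_U$ for the norm of $L^2(U)$, omitting $U$ when $U=D$, and $K^r:=\{x:\dist(x,K)<r\}$. A {\it continuum} is a nonempty compact connected set, and ``near $K$'' means on some open neighborhood of $K$. Compact sets converge in the Hausdorff sense. We recall Blaschke's theorem: every sequence of continua in a fixed compact set has a subsequence which converges to a continuum. Elements of $H^1_0(D)$ are extended by $0$ to $\R^2$.

\section{A common setting -- The Stokes and Navier-Stokes cases}\label{sec.setting}

\subsection{Obstacles that contain a continuum}
All the geometry is in the following lemma.

\begin{lemma}\label{lem.poincare}
Let $K$ be a continuum and let $g\in H^1_{loc}(\R^2)$, scalar or vector valued, vanish near $K$. Then
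\begin{align}
\|g\|_{B(z,r)}&\le 2\pi r\,\|\nabla g\|_{B(z,r)}&&\text{if $z\in K$ and $2r\le\diam K$},\label{eq.disk}\\
\|g\|_{K^r}&\le 20\pi r\,\|\nabla g\|_{K^{2r}}&&\text{if $4r\le\diam K$}.\label{eq.layer}
\end{align}
\end{lemma}

\begin{proof}
By mollification we may take $g$ smooth. Some point of $K$ is at distance at least $r$ from $z$. Since $K$ is connected, it meets each circle $S=\p B(z,s)$ with $s<r$. Thus $g$ has a zero on $S$, so that $|g|\le\int_S|\nabla g|$ on $S$ and
$$
\int_S|g|^2\le(2\pi s)^2\int_S|\nabla g|^2.
$$
Integration in $s$ gives \eqref{eq.disk}.

Now choose a maximal family of points $z_i\in K$ with mutual distances at least $r$. The disks $B(z_i,2r)$ cover $K^r$ and lie in $K^{2r}$. A point $x$ belongs to at most $25$ of them, because the corresponding disks $B(z_i,r/2)$ are disjoint and lie in $B(x,5r/2)$. Summing the square of \eqref{eq.disk} over the disks $B(z_i,2r)$ gives \eqref{eq.layer}.
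\end{proof}

For $l>0$, let $\cK_l$ be the family of compact subsets of $D$ that contain a continuum of diameter at least $l$. For $E\in\cK_l$ set
$$
\cV_E:=\{v\in H^1_0(D;\R^2):\ \dive v=0,\ v\text{ coincides with a rigid motion near }E\}.
$$
We call that rigid motion $R_Ev$, and we let $V_E$ be the closure of $\cV_E$ in $H^1$. Integration by parts gives $\|\nabla v\|^2=2\|e(v)\|^2$ for divergence-free $v\in H^1_0(D;\R^2)$. Hence
\begin{equation}\label{eq.korn}
\|v\|_{H^1}\le C_D\|e(v)\|\qquad\text{for }v\in V_E.
\end{equation}

\begin{lemma}\label{lem.rigid}
If $E\in\cK_l$, $v\in\cV_E$ and $R_Ev=(\omega,b)$, then $|\omega|+|b|\le C\|v\|_{H^1}$, where $C$ depends only on $D$ and $l$.
\end{lemma}

\begin{proof}
Write $R:=R_Ev$ and let $K\subset E$ be a continuum of diameter at least $l$. Take $z\in K$, $r:=l/36$ and $B:=B(z,r)$. The mean of $R$ over $B$ is $R(z)$, and $|\nabla R|=\sqrt2|\omega|$. So \eqref{eq.disk}, applied to $v-R$, yields
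$$
\sqrt\pi\,r|R(z)|\le\|R\|_B\le\|v\|_B+2\pi r\big(\|\nabla v\|_B+\sqrt{2\pi}\,r|\omega|\big).
$$
As $2\sqrt2\,\pi<9$, we get $|R(z)|\le C\|v\|_{H^1}+l|\omega|/4$. For $z,z'\in K$ with $|z-z'|\ge l$ it follows that
$$
l|\omega|\le|R(z)-R(z')|\le2C\|v\|_{H^1}+l|\omega|/2.
$$
This bounds $\omega$, then $R(z)$, and then $b=R(z)-\omega z^\perp$.
\end{proof}

Thus $R_E$ extends to a linear map on $V_E$ with the same bound. In particular
$$
V_E(R):=\{v\in V_E:\ R_Ev=R\}
$$
is a closed affine subspace of $H^1$, hence weakly closed.

\subsection{Existence of self-equilibrated flows}
The admissible velocities are the elements of
$$
A_E:=\{u=\psi+v-b:\ v\in V_E,\ (\omega,b)=R_Ev\}.
$$
Since $e(v)=e(u)-e(\psi)$, the field $u$ determines $v$, $\omega$ and $b$. We say that $u\in A_E$ is a {\it self-equilibrated flow} if
\begin{equation}\label{eq.weak}
\int_D\big(2e(u)-\lambda\,u\otimes u\big)\cdot e(\varphi)\,dx=0\qquad\text{for every }\varphi\in\cV_E,
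\end{equation}
or, equivalently, for every $\varphi\in V_E$. This is the weak form of \eqref{eq.fluid}, \eqref{eq.balance}; see Section \ref{sec.back}.

\begin{theorem}[\bf Existence]\label{thm.exist}
There is $M=M_{D,l}>0$ with the following property. If $\lambda\|\psi\|_{H^1}\le M$, then each $E\in\cK_l$ has exactly one self-equilibrated flow $u_E$ such that $\lambda\|e(u_E)\|\le2M$. For $\lambda=0$ both restrictions are void, and $\|e(u_E)\|\le\|\psi\|_{H^1}$.
\end{theorem}

\begin{proof}
By \eqref{eq.korn}, Lemma \ref{lem.rigid} and the Sobolev embedding, there is $C_0$, depending only on $D$ and $l$, such that for $u,u'\in A_E$
$$
\|u\|_{L^4}\le C_0\big(\|\psi\|_{H^1}+\|e(u)\|\big),\qquad\|u-u'\|_{L^4}\le C_0\|e(u)-e(u')\|.
$$
By \eqref{eq.korn} again, $u\mapsto e(u)$ identifies $A_E$ with the closed affine subspace $e(\psi)+e(V_E)$ of $L^2$. Define $T:A_E\to A_E$ by letting $e(Tu)$ be the orthogonal projection of $\frac\lambda2u\otimes u$ onto that subspace. Then \eqref{eq.weak} says that $Tu=u$. The projection is $1$-Lipschitz and sends $0$ to a point of norm at most $\|e(\psi)\|$, so
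\begin{gather*}
\|e(Tu)\|\le\|\psi\|_{H^1}+\tfrac\lambda2\|u\|_{L^4}^2,\\
\|e(Tu)-e(Tu')\|\le\tfrac\lambda2\big(\|u\|_{L^4}+\|u'\|_{L^4}\big)\|u-u'\|_{L^4}.
\end{gather*}
Take $M:=1/(8C_0^2)$. The set $\{u\in A_E:\lambda\|e(u)\|\le2M\}$ contains $\psi$ and is complete for the distance $\|e(u)-e(u')\|$. On this set $\lambda\|u\|_{L^4}\le3C_0M$. Therefore $\lambda\|e(Tu)\|\le M+\frac92C_0^2M^2\le2M$, and $T$ has Lipschitz constant at most $3C_0^2M<1$. Banach's fixed point theorem concludes the proof.
\end{proof}

We denote by $(\omega_E,b_E)$ the rigid motion associated with $u_E$.

\section{Optimization problems in the plane}\label{sec.opt}

\subsection{Stability under Hausdorff convergence of the obstacle}
The next proposition takes the place of \v Sver\'ak's theorem. Only its first two steps are needed for the optimization of connected obstacles.

\begin{proposition}\label{prop.closure}
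Let $E_n,E\in\cK_l$ with $E_n\to E$, and assume that each $E_n$ has at most $k$ connected components. If $v_n\in V_{E_n}$ and $v_n\weak v$ in $H^1$, then $v\in V_E$ and $R_{E_n}v_n\to R_Ev$.
\end{proposition}

\begin{proof}
By density and Lemma \ref{lem.rigid}, we may assume that $v_n\in\cV_{E_n}$. By the same lemma, $R_n:=R_{E_n}v_n$ is bounded. It is thus enough to prove that $v\in V_E(R)$ whenever $R_n\to R$ along a subsequence.

The field $v_n-R_n$ is divergence-free on $\R^2$, so it equals $\nabla^\perp\Phi_n$ for some $\Phi_n\in H^2_{loc}(\R^2)$. We normalize $\Phi_n$ to have zero mean on a disk $B_0\supset\overline D$. Then $\Phi_n\to\Phi$ weakly in $H^2(B_0)$, hence uniformly on $B_0$, and $\nabla^\perp\Phi=v-R$. Since $\nabla\Phi_n$ vanishes near $E_n$, the function $\Phi_n$ is constant near each component of $E_n$.

\step{Step 1: Decay of the stream function.}
Suppose that $K_n$ is a component of $E_n$ and that $K_n\to K$. Let $c_n$ be the value of $\Phi_n$ near $K_n$. By uniform convergence, $c_n$ has a limit $c$ and $\Phi=c$ on $K$.

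Assume that $K$ is not a point, and fix $r>0$ with $16r<\diam K$ and $D^{8r}\subset B_0$. For large $n$ we may apply \eqref{eq.layer} to $\Phi_n-c_n$ and to $\nabla\Phi_n$:
$$
\|\Phi_n-c_n\|_{K_n^{2r}}\le40\pi r\|\nabla\Phi_n\|_{K_n^{4r}},\qquad
\|\nabla\Phi_n\|_{K_n^{4r}}\le80\pi r\|\nabla^2\Phi_n\|_{B_0}\le Cr.
$$
Since $K^r\subset K_n^{2r}$ for large $n$, we obtain in the limit
\begin{equation}\label{eq.decay}
\|\Phi-c\|_{K^r}\le Cr^2,\qquad\|\nabla\Phi\|_{K^r}\le Cr\qquad\text{for all small }r,
\end{equation}
with $C$ independent of $r$.

\step{Step 2: Connected obstacles.}
If the $E_n$ are connected, then \eqref{eq.decay} holds with $K=E$. Mollifying the characteristic function of $E^{r/2}$ at scale $r/4$ gives $\chi_r\in C^\infty_c(E^r)$ with $\chi_r=1$ near $E$ and $|\nabla^j\chi_r|\le Cr^{-j}$ for $j=0,1,2$. Set
$$
w_r:=\nabla^\perp\big(\chi_r(\Phi-c)\big).
$$
For small $r$ this field is divergence-free, has compact support in $D$, and equals $v-R$ near $E$. Hence $v-w_r\in V_E(R)$. By \eqref{eq.decay},
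\begin{align*}
\|w_r\|&\le C\big(r^{-1}\|\Phi-c\|_{E^r}+\|\nabla\Phi\|_{E^r}\big)\le Cr,\\
\|\nabla w_r\|&\le C\big(r^{-2}\|\Phi-c\|_{E^r}+r^{-1}\|\nabla\Phi\|_{E^r}+\|\nabla^2\Phi\|_{E^r}\big)\le C.
\end{align*}
So $w_r\weak0$ in $H^1$ as $r\to0$. Since $V_E(R)$ is weakly closed, it contains $v$.

\step{Step 3: Several components.}
List the components of $E_n$ as $K_{n,1},\dots,K_{n,k}$, with repetitions if necessary. Along a subsequence they converge to continua $K_1,\dots,K_k$ whose union is $E$. By Step 1, $\Phi$ takes finitely many values on $E$, so $\Phi|_E$ extends to a locally constant function $c$ near $E$. Moreover \eqref{eq.decay} holds for each $K_j$ which is not a point. These $K_j$ cover $E$, except for a finite set $Z$ of isolated points.

If $\Phi$ is smooth near $Z$, then \eqref{eq.decay} is obvious for $K=\{z\}$, $z\in Z$. It then holds for $K=E$, and Step 2 applies unchanged. In general, take $\eta\in C^\infty_c(D)$ equal to $1$ near $Z$ and to $0$ near $E\setminus Z$, and let $h_\varepsilon:=(\eta\Phi)*\varrho_\varepsilon-\eta\Phi$, where $\varrho_\varepsilon$ is a mollifier. For small $\varepsilon$, the function $\Phi+h_\varepsilon$ is smooth near $Z$ and equals $\Phi$ near $E\setminus Z$. The previous case gives $v+\nabla^\perp h_\varepsilon\in V_E(R)$. Since $h_\varepsilon\to0$ in $H^2$, we conclude that $v\in V_E(R)$.
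\end{proof}

\begin{theorem}[\bf Stability]\label{thm.stab}
Let $E_n,E$ be as in Proposition \ref{prop.closure}, and let $\lambda\|\psi\|_{H^1}\le M_{D,l}$. Then $u_{E_n}\weak u_E$ in $H^1(D;\R^2)$ and $(\omega_{E_n},b_{E_n})\to(\omega_E,b_E)$.
\end{theorem}

\begin{proof}
Write $u_{E_n}=\psi+v_n-b_{E_n}$. By Theorem \ref{thm.exist} and \eqref{eq.korn}, $v_n$ is bounded in $H^1$. Let $v$ be the weak limit of a subsequence. By Proposition \ref{prop.closure}, $v\in V_E$ and $(\omega_{E_n},b_{E_n})\to(\omega,b):=R_Ev$. Thus $u_{E_n}$ converges to $u:=\psi+v-b\in A_E$, weakly in $H^1$ and strongly in $L^4$.

Any $\varphi\in\cV_E$ belongs to $\cV_{E_n}$ for large $n$, so \eqref{eq.weak} passes to the limit. So does the bound $\lambda\|e(u_{E_n})\|\le2M_{D,l}$. By uniqueness $u=u_E$, and the whole sequence converges.
\end{proof}

\begin{remark}
The case $\lambda=0$ contains \cite[Theorem 3.1]{FGW}, where the obstacles have at most $k$ components and positive capacity. Indeed the limit $E$ is then infinite, so the largest diameter of a component of $E_n$ cannot tend to $0$ along a subsequence. Hence, for some $l>0$, the family $\cK_l$ contains $E_n$ for large $n$, and it contains $E$ by Blaschke's theorem.\hfill\P
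\end{remark}

\subsection{Optimal shapes}
Fix an open set $D'\subset\subset D$ and $m,l>0$. The two classes of obstacles considered in \cite{FGW} are
\begin{align*}
\cE_m&:=\{E\subset\overline{D'}:\ E\text{ is a continuum and }\mathcal L^2(E)\ge m\},\\
\cF_l&:=\{E\subset\overline{D'}:\ E\text{ is a continuum containing a segment of length }l\}.
\end{align*}
Clearly $\cF_l\subset\cK_l$. Also $\cE_m\subset\cK_{\sqrt m}$, because $\mathcal L^2(E)\le(\diam E)^2$.

\begin{theorem}[\bf Optimal obstacles]\label{thm.shape}
Let $\cE$ be either $\cF_l$, or $\cE_m$ with $l:=\sqrt m$, and suppose that $\cE$ is not empty. Assume that
$$
\frac\rho\mu\,\|\psi\|_{H^1}\le M_{D,l},
$$
which is no restriction for Stokes flows. If $f:\R\times\R^2\to\overline\R$ is lower semicontinuous, then $E\mapsto f(\omega_E,b_E)$ attains its minimum on $\cE$. If $f$ is upper semicontinuous, then that map attains its maximum on $\cE$.
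\end{theorem}

\begin{proof}
By Blaschke's theorem, a sequence $E_n\in\cE$ has a subsequence which converges to a continuum $E\subset\overline{D'}$. If $\cE=\cE_m$, each $E^r$ contains some $E_n$, so $\mathcal L^2(E)=\lim_{r\to0}\mathcal L^2(E^r)\ge m$. If $\cE=\cF_l$, a subsequence of the segments converges to a segment of length $l$ in $E$. Thus $\cE$ is compact. By Theorem \ref{thm.stab} the set $\{(\omega_E,b_E):E\in\cE\}$ is compact as well, and the result follows.
\end{proof}

\begin{remark}
The value of $M_{D,l}$ plays no role in the last two proofs. They only use that each obstacle has exactly one self-equilibrated flow with $\|e(u)\|\le M'$, for some $M'$ independent of the obstacle. Theorem \ref{thm.shape} therefore holds under any smallness threshold with that property, in particular under the one in \cite[Theorem 4.5]{FGW}.\hfill\P
\end{remark}

\section{Back to the original formulation}\label{sec.back}

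We finally check that \eqref{eq.weak} is the problem of \cite{FGW}. We use three textbook facts about a bounded Lipschitz open set $U\subset\R^2$; see \cite[Chapter I, \S1]{Temam} and \cite[Chapter I, Theorem 3.1]{GR}.
\begin{itemize}
\item[(a)] A divergence-free field in $H^1_0(U;\R^2)$ is an $H^1$-limit of divergence-free fields in $C^\infty_c(U;\R^2)$.
\item[(b)] A divergence-free field in $H^1(U;\R^2)$ with no flux through any component of $\p U$ has a stream function in $H^2(U)$.
\item[(c)] A distribution on $U$ whose gradient is in $H^{-1}$ belongs to $L^2(U)$.
\end{itemize}
Let $E\in\cK_l$ with $E\subset\overline{D'}$, and fix $\eta\in C^\infty_c(D)$ equal to $1$ near $\overline{D'}$. Only the trace of $\psi$ enters \eqref{eq.fluid}, and we choose $\psi$ to vanish near $\overline{D'}$. In the simply connected box of \cite[Section 2]{FGW} it suffices to subtract $\nabla^\perp(\eta\Psi)$, where $\psi=\nabla^\perp\Psi$. If $D$ has holes, this choice is a compatibility condition on the fluxes of $\psi$, like the support condition in \cite[Section 4]{FGW}.

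\subsection{The admissible velocities}
Given $R=(\omega,b)$, let $H$ be the $H^1$-closure of the divergence-free fields in $C^\infty(\overline D;\R^2)$ that equal $R$ near $E$. Let $H_0$ be the closure of those which also vanish on $\p D$. The boundary conditions in \eqref{eq.fluid} are understood in \cite{FGW} as $u+b-\psi\in H_0$ for Navier-Stokes flows, and as $u+b\in H\cap(\psi+H^1_0)$ for Stokes flows. Both mean that $u+b-\psi\in V_E(R)$, because
\begin{equation}\label{eq.spaces}
\psi+V_E(R)\ \subset\ \psi+H_0\ \subset\ H\cap(\psi+H^1_0)\ \subset\ \psi+V_E(R).
\end{equation}

To see this, suppose that $y_n,z_n$ are as in (b) with $U=D$ and that both tend to $v$ in $H^1$. Then $z_n-y_n=\nabla^\perp\zeta_n$ with $\zeta_n\to0$ in $H^2(D)$. The glued field $y_n+\nabla^\perp(\eta\zeta_n)$ tends to $v$, equals $y_n$ near $\p D$, and equals $z_n$ near $E$.

For the first inclusion, let $v_n\in\cV_E$ tend to $v\in V_E(R)$. Take $y_n$ from (a), let $z_n$ be a sufficiently fine mollification of $v_n+R-R_Ev_n$, and glue.

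For the second, extend $\psi$ as a divergence-free field to a neighborhood of $\overline D$. This is done by extending its stream function, after setting aside point sources placed in the holes, if any. Mollification then approximates $\psi$ by smooth divergence-free fields that vanish near $E$.

For the third, let $\psi+v\in H$ with $v\in H^1_0$. Then $v$ is a limit of divergence-free fields $z_n$ equal to $R$ near $E$, and we glue these with $y_n:=v$. If $D$ has holes, the fluxes of $z_n$, which tend to $0$, must first be removed. Fix finitely many $z_j$ whose flux vectors form a basis of the span of all of them, and subtract from $z_n$ the appropriate combination of these fields. Its coefficients tend to $0$, so the new $z_n$ still tend to $v$ and are rigid near $E$, with rigid motions tending to $R$. This proves \eqref{eq.spaces}.

\subsection{The equilibrium conditions}
Let $u\in A_E$. If \eqref{eq.weak} holds, we test it with divergence-free fields in $C^\infty_c(D\setminus E;\R^2)$. A distribution that annihilates all such fields is a gradient, by de Rham's theorem, so there is a pressure $p$ with $\dive\kappa=0$ in $D\setminus E$.

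Now let $p$ be any pressure with $\dive\kappa=0$ in $D\setminus E$. By (c), it is square integrable away from $E$. For $\varphi\in\cV_E$, the field $\varphi-R_E\varphi$ is divergence-free and vanishes near $E$, so
$$
\int_D\big(2\mu e(u)-\rho\,u\otimes u\big)\cdot e(\varphi)\,dx=\int_{D\setminus E}\kappa\cdot\nabla(\varphi-R_E\varphi)\,dx=-\langle\kappa\nu,R_E\varphi\rangle_{\p D}.
$$
Every rigid motion is of the form $R_E\varphi$: take $\varphi=\nabla^\perp(\eta q)$, where $q$ is its polynomial stream function. Hence \eqref{eq.weak} is equivalent to \eqref{eq.fluid}, \eqref{eq.balance}.

\begin{remark}
The existence results of \cite{FGW} also cover a fixed compact obstacle $E\subset\R^N$ of positive $2$-capacity. They are not needed for Theorem \ref{thm.shape}, but the proof of Theorem \ref{thm.exist} recovers them in the form \eqref{eq.weak}, for all $N\ge2$ if $\lambda=0$ and for $N=2,3$ otherwise. One only has to know that $R_E$ is bounded on $\cV_E$.

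If it were not, there would be $v_n\in\cV_E$ with $v_n\to0$ in $H^1$ and $R_Ev_n\to R\ne0$. For $\varepsilon>0$ and large $n$, we have $|v_n|\ge\varepsilon$ near $\{x\in E:|R(x)|\ge2\varepsilon\}$, so that set has zero capacity. As observed in \cite{FGW}, the zero set of $R$ is empty or affine of codimension at least $2$, so it has zero capacity too. Then $E$ has zero capacity, a contradiction.\hfill\P
\end{remark}

\end{document}
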